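\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}

\newcommand{\Proof}{\medskip\noindent{\it Proof --- \ }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\hR}{\widehat R}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\cR}{{\cal R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cW}{{\cal W}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{CONCAVE PATHS AND $q$-ANALOGUES\\ OF WEIGHT MULTIPLICITIES\\
FOR ALL ROOT SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary finite root system, we express Lusztig's $q$-analogues of
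weight multiplicities as generating functions of concave paths in a graph on
the dominant weights, whose arrows have bounded length and obey a finite
piecewise linear rule. For $B_n$, $C_n$, $D_n$ and all dominant weights, we
describe the arrows by an explicit condition in the Bruhat order.
\end{abstract}

\section{Introduction}

Lusztig's $q$-analogue $K_{\lambda\mu}(q)$ of the multiplicity of a dominant
weight $\mu$ in the simple module $V_\lambda$ has nonnegative coefficients
\cite{Lu,Ka}. For the root system $A_n$ it counts tableaux by their charge
\cite{LS}. Lascoux, Leclerc and Thibon \cite{LLT} showed that it can also be
read on the crystal graph, by averaging a function of the string lengths over
the orbits of the Weyl group. To find a positive formula for the other root
systems is an old problem.

Such formulas are known for the zero weight in the classical types
\cite{LL,JK}, and in rank two \cite{PT,MPR}. Choi, Kim and Lee \cite{CKL} have
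treated $C_n$ and the spin weights of $B_n$ by means of the energy function of
affine crystals. Gerber, Ion, Lecouvey and Lenart \cite{GILL} have obtained
energy formulas for $C_n$, for $D_n$, and for unequal parameter variants of
$B_n$. These two papers leave aside the polynomials of type $B_n$ with integer
weights, and the exceptional types. A geometric framework for all types was
proposed by Patimo \cite{Pa}. There is also a very recent approach through
cluster algebras \cite{Cl}, of which we have seen only an excerpt, concerning
the highest weights $m\omega_1$.

Our main result (Theorem~\ref{MAIN}) is a positive formula which is the same
for all root systems. We define a graph $\Gamma$ on the dominant weights. Each
arrow $\lambda\to\mu$ has a degree $d\ge1$ and a {\it slope}
$\kappa=(|\lambda+\rho|^2-|\mu+\rho|^2)/2d$, and
$$
K_{\lambda\mu}(q)=\sum_\gamma q^{d(\gamma)},
$$
where $\gamma$ runs over the paths from $\lambda$ to $\mu$ with strictly
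decreasing slopes. An expansion of this shape with signed multiplicities exists
for formal reasons. The point is that the multiplicities can be read in the
affine Weyl group acting at level $\kappa$, that they are nonnegative, and that
the arrows have bounded length. It follows that a finite table describes
$\Gamma$ for each root system.

For $B_n$, $C_n$ and $D_n$ we determine all the arrows
(Theorem~\ref{CLASS}). This gives a combinatorial rule without cancellation for
every pair of dominant weights, including the integer weights of $B_n$.

We do not obtain a statistic on the crystal graph itself, and we show that the
formula of \cite{LLT} has no literal extension beyond $A_n$. Also, in the
exceptional types, some entries of the table are given as Kazhdan-Lusztig
coefficients and not by a direct count.

The method is inspired by the wall-crossing conjecture of Gorsky and Negu\c t
for symmetric functions \cite{GN}, proved in \cite{KS}. The idea of using
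Mimachi's identity for the classical types comes from \cite{GILL}.

\section{Kostka-Foulkes polynomials}

Let $R$ be an irreducible reduced root system of rank $n$ in a Euclidean space
$\ga$. The symbols $R^+$, $W$, $P$, $P^+$, $Q$, $Q^+$, $\rho$, $\rho^\vee$,
$\omega_i$ have their usual meaning, and $\theta$ is the highest root. Put
$J=\sum_{w\in W}(-1)^{\ell(w)}w$ and
$\chi_\lambda=J(e^{\lambda+\rho})/J(e^\rho)$. By definition,
$K_{\lambda\mu}(q)$ is the coefficient of $\chi_\lambda$ in
$$
J\Big(e^{\mu+\rho}\prod_{\alpha\in R^+}(1-qe^\alpha)^{-1}\Big)\Big/J(e^\rho)\,.
$$
It vanishes unless $\lambda-\mu\in Q^+$, and its degree is at most
$(\lambda-\mu,\rho^\vee)$. The Hall-Littlewood polynomials are given by
$$
W_\mu(q)P_\mu=J\Big(e^{\mu+\rho}\prod_{\alpha\in R^+}(1-qe^{-\alpha})\Big)
\Big/J(e^\rho)\,,
$$
where $W_\mu(q)$ is the Poincar\'e polynomial of the stabilizer of $\mu$. With
$\Omega^0=\prod_{\alpha\in R}(1-qe^\alpha)^{-1}$, one has
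\begin{equation}\label{KATO}
\chi_\lambda=\sum_\mu K_{\lambda\mu}(q)P_\mu\,,\qquad
W_\mu(q)\,\Omega^0P_\mu=\sum_\lambda K_{\lambda\mu}(q)\chi_\lambda\,.
\end{equation}
The first identity is proved in \cite{Ka}. The second follows from the
definitions, since $\Omega^0$ is $W$-invariant.

A vertex $b$ of weight zero in the crystal graph $B(\lambda)$ is fixed by $W$.
The statistic of \cite{LLT} is then a function of the numbers
$\varepsilon_i(b)=\max\{k\mid\tilde e_i^kb\ne0\}$. This is peculiar to $A_n$.

\begin{proposition}
If $R$ is not of type $A$, there is no function $F$ such that
$K_{\lambda0}(q)=\sum_bq^{F(\varepsilon_1(b),\ldots,\varepsilon_n(b))}$ for all
$\lambda$, the sum being over the vertices of weight zero of $B(\lambda)$.
\end{proposition}

\Proof As $K_{\lambda0}(q)$ is the graded multiplicity of $V_\lambda$ in the
harmonic polynomials \cite{He}, it contains the monomial $q$ exactly when
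$\lambda=\theta$. The vectors $\varepsilon(b)$ for $\lambda=\theta$ are the
unit vectors, so $F$ takes the value $1$ on one of them, say the $i$-th. Let
$V_\lambda$ be a nontrivial component of
$V_{\omega_i}\otimes V_{\omega_i}^*$. By the tensor product rule, $B(\lambda)$
has a vertex of weight zero with $\varepsilon_j(b)\le\delta_{ij}$. It is not
the highest vertex, so $\varepsilon_j(b)=\delta_{ij}$, which forces
$\lambda=\theta$. In particular $\theta=\omega_i-w_0\omega_i$. Outside type $A$
this leaves only $C_n$ with $i=1$, and there $V_{\omega_2}$ is also a
component. \cqfd

\section{Slopes}

Set $c(\lambda)=\frac12|\lambda+\rho|^2$. A {\it step} is a triple
$(\lambda,\mu,d)$ with $\lambda,\mu\in P^+$ and $d$ a positive integer. Its
{\it degree} is $d$ and its {\it slope} is $(c(\lambda)-c(\mu))/d$. A
{\it concave path} is a sequence of consecutive steps, possibly empty, whose
slopes strictly decrease. Its degree $d(\gamma)$ is the sum of the degrees of
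its steps.

Let $\cG$ be the group of matrices $A=1+\sum_{d\ge1}A^{(d)}t^d$ indexed by
$P^+$, where each row of each $A^{(d)}$ has finitely many nonzero entries. We
attach the entry $A^{(d)}_{\lambda\mu}$ to the step $(\lambda,\mu,d)$. For an
interval $I$, the matrices whose nonzero entries have their slopes in $I$ form
a subgroup $\cG_I$, because concatenation of steps takes a weighted mean of the
slopes. The next lemma is the usual Harder-Narasimhan recursion (compare
\cite{Re}). It holds for any index set with a function $c$.

\begin{lemma}\label{HN}
Let $A\in\cG$.

{\rm (i)} There is a unique function $a$ on steps such that
$A_{\lambda\mu}=\sum_\gamma a(\gamma)t^{d(\gamma)}$. Here $\gamma$ runs over
the concave paths from $\lambda$ to $\mu$, and $a(\gamma)$ is the product of
the values of $a$ on its steps.

{\rm (ii)} Let $A_I$ be the same sum restricted to the paths with all slopes in
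$I$. If $A=BC$ with $B\in\cG_{>\kappa}$ and $C\in\cG_{\le\kappa}$, then
$B=A_{>\kappa}$, and $a(\lambda,\mu,d)=C^{(d)}_{\lambda\mu}$ for the steps of
slope $\kappa$.
\end{lemma}

\Proof The condition in (i) is the recursion
\begin{equation}\label{REC}
a(\lambda,\mu,d)=A^{(d)}_{\lambda\mu}-\sum_\gamma a(\gamma)\,,
\end{equation}
over the concave paths of degree $d$ with at least two steps. By induction the
sum is finite. Next, $A=A_{>\kappa}A_{\le\kappa}$ and
$\cG_{>\kappa}\cap\cG_{\le\kappa}=1$, so $B=A_{>\kappa}$ and $C=A_{\le\kappa}$.
A concave path with slopes $\le\kappa$ and mean slope $\kappa$ has a single
step. \cqfd

We call $a$ the {\it step function} of $A$, and write $A_\kappa$ for
$A_{\{\kappa\}}$. Part (i) says that $A$ is in a unique way a product of factors
$A_\kappa\in\cG_{\{\kappa\}}$, taken in decreasing order of $\kappa$.

Let $K=(K_{\lambda\mu}(q))$, and define $M^0$ by
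$\Omega^0\chi_\lambda=\sum_\mu M^0_{\lambda\mu}\chi_\mu$. Here $q$ plays the
part of $t$. Since $c$ is strictly increasing for the dominance order,
(\ref{KATO}) gives $K\in\cG_{>0}$ and $K^{-1}M^0\in\cG_{\le0}$. Hence
\begin{equation}\label{KM}
K=M^0_{>0}\,.
\end{equation}

\section{Affine Weyl groups}\label{AFF}

In this section and the next, $\hR$ is any irreducible reduced affine root
system made of vectors $\beta=\dot\beta+k\delta$ with $0\ne\dot\beta\in\ga$ and
$k\in\Z$. We let $R$ be the subsystem where $k=0$, which may be reducible or
empty. We let $P$ be a lattice containing $\rho$ and all the $\dot\beta$, on
which the coroots of $R$ are integral. The main case is $\hR=R+\Z\delta$; the
others are needed in Section~\ref{BCD}. A root is positive if $k>0$ or if it
lies in $R^+$. The root lattice is $\hQ$, and its positive cone is $\hQ^+$.

Fix a real {\it level} $\kappa>0$. For $X=\xi+d\delta\in\ga\oplus\RR\delta$,
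put
$$
\pair X\beta=2\,\frac{(\xi,\dot\beta)+k\kappa}{|\dot\beta|^2}\,,\qquad
s_\beta X=X-\pair X\beta\beta\,,\qquad E(X)=\tfrac12|\xi|^2+\kappa d\,.
$$
One has $E(X-u\beta)-E(X)=\frac12|\dot\beta|^2\,u\,(u-\pair X\beta)$. So the
{\it energy} $E$ is invariant under $s_\beta$, and is smaller than $E(X)$
strictly between $X$ and $s_\beta X$.

Let $\ell(X)$ be the number of positive roots with $\pair X\beta<0$, and
$\ell'(X)$ the number of those for which $\pair X\beta$ is a negative integer.
Write $\ell(X,Y)=\ell(X)-\ell(Y)$, define $\ell'(X,Y)$ likewise, and set
$$
j(X,Y)=\tfrac12\big(\ell(X,Y)-\ell'(X,Y)\big)\,.
$$

The roots with $\pair X\beta\in\Z$ form a subsystem $\hR_X$. Its reflections
generate a discrete group $\cW_X$ of affine isometries of $\ga$, hence a
Coxeter group. The orbit $\cW_XX$ lies in $X+\hQ$ and has a unique point $X_0$
with $\ell'(X_0)=0$, whose stabilizer is a finite standard parabolic subgroup.
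The orbit is thus a parabolic quotient, with length function $\ell'$. Its
Bruhat order is graded by $\ell'$, and is generated by the relations
$s_\beta Y<Y$, for $\beta>0$ and $\pair Y\beta$ a negative integer. In
particular $Y\le X$ implies $Y\in X+\hQ^+$.

On the free $\Z[v]$-module with basis $[Y]$, $Y\in\ga\oplus\RR\delta$, define
$$
U_\beta[Y]=\begin{cases}
[s_\beta Y]+(v-1)[Y]&\text{if $\pair Y\beta$ is a positive integer,}\\
[s_\beta Y]&\text{if $\pair Y\beta$ is positive and not an integer,}\\
v\,[s_\beta Y]&\text{if $\pair Y\beta\le0$.}
\end{cases}
$$
We recall the following facts from \cite{De}. The parabolic $R$-polynomials of
the orbit are the coefficients of elements $r'_X=\sum_{Y\le X}r'_{XY}[Y]$ such
that $r'_{X_0}=[X_0]$ and, for $\beta$ simple in $\hR_X$,
\begin{equation}\label{DEO}
U_\beta r'_X=r'_{s_\beta X}\ \text{ if }\pair X\beta>0\,,\qquad
U_\beta r'_X=v\,r'_X\ \text{ if }\pair X\beta=0\,.
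\end{equation}
One has $\deg r'_{XY}\le\ell'(X,Y)$, and $r'_{XY}=v-1$ if $X$ covers $Y$. Let
$x,y$ be the longest elements of $\cW_X$ sending $X_0$ to $X,Y$, and let
$p_{XY}$ be the Kazhdan-Lusztig polynomial $P_{y,x}$. Then
\begin{equation}\label{KL}
\sum_Zv^{\ell'(X,Z)}p_{XZ}(v^{-1})\,[Z]=\sum_Zp_{XZ}(v)\,r'_Z\,.
\end{equation}

Now set $r_{XY}=v^{j(X,Y)}r'_{XY}$ and $r_X=\sum_Yr_{XY}[Y]$. These elements can
be computed without reference to $\cW_X$.

\begin{lemma}\label{R}
One has $r_X=[X]$ if $\ell(X)=0$, and $r_{s_\alpha X}=U_\alpha r_X$ if $\alpha$
is a simple root of $\hR$ with $\pair X\alpha>0$. For $Y\le X$, one has
$j(X,Y)\in\N$ and $\deg r_{XY}\le\ell(X,Y)$.
\end{lemma}

\Proof Let $s=s_\alpha$. If $\alpha\in\hR_X$, it is simple in $\hR_X$, and
$\ell-\ell'$ is $s$-invariant on the orbit, so (\ref{DEO}) applies. Otherwise
$s$ maps the positive roots of $\hR_X$ onto those of $\hR_{sX}$. Then
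$r'_{sX,sY}=r'_{XY}$ and $\ell'(sY)=\ell'(Y)$, while $\ell(sY)=\ell(Y)\pm1$
according to the sign of $\pair Y\alpha$. So $j(sX,sY)-j(X,Y)$ is $0$ or $1$
respectively, as required.

It follows that $r_{XY}\in\Z[v]$. For a cover, $r_{XY}=v^{j(X,Y)}(v-1)$. Thus
$j(X,Y)\in\N$ for covers, and by additivity whenever $Y\le X$. Finally
$\deg r_{XY}\le j+\ell'=\ell-j\le\ell$. \cqfd

Call $Y$ {\it strictly dominant} if $Y\in\rho+P^++\Z\delta$. Then $W$ is a
standard parabolic subgroup of $\cW_Y$, and $\ell(wY,Y)=\ell'(wY,Y)=\ell(w)$ for
$w\in W$. For $X,Y$ strictly dominant, define
\begin{equation}\label{DEFR}
\cR_{XY}=\sum_{w\in W}(-v)^{\ell(w)}r_{X,wY}\,,\qquad
\pi_{XY}=\sum_{w\in W}(-1)^{\ell(w)}p_{X,wY}\,,
\end{equation}
$$
A_{XY}=v^{j(X,Y)}\pi_{XY}(v)\,,\qquad
B_{XY}=v^{j(X,Y)+\ell'(X,Y)}\pi_{XY}(v^{-1})\,.
$$
They are equal to $1$ if $Y=X$, and to $0$ unless $Y\le X$. They do not change
when $\delta$ is added to both $X$ and $Y$. If $Y<X$, the coefficient of
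$\delta$ in $Y-X$ is positive, since adding a nonzero element of $Q^+$ to $X$
increases the energy. We denote by $s_i$ the simple reflections of the finite
group $W$.

\begin{lemma}\label{PI}
{\rm (i)} $\pi_{XY}\in\N[v]$. If $X\ne Y$, every exponent of $v$ in $A_{XY}$ is
smaller than every exponent in $B_{XY}$.

{\rm (ii)} $B_{XY}=\sum_ZA_{XZ}\cR_{ZY}$, the sum being over strictly dominant
$Z$.

{\rm (iii)} $\pi_{XY}(0)=1$ if $Y\le X$ and $s_iY\not\le X$ for all $i$.
Otherwise $\pi_{XY}(0)=0$.
\end{lemma}

\Proof The elements $x,y$ are minimal in $Wx,Wy$, and $wy$ is the longest
element sending $X_0$ to $wY$. So $\pi_{XY}=\sum_w(-1)^{\ell(w)}P_{wy,x}$. For
minimal coset representatives in a Coxeter group, this alternating sum (the
antispherical Kazhdan-Lusztig polynomial) has nonnegative coefficients
\cite{KT,LW}. Its degree is less than $\ell'(X,Y)/2$ when $X\ne Y$. This gives
(i).

Let $\phi$ be the linear form with value $(-v)^{\ell(w)}$ on $[wY]$, $w\in W$,
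and $0$ on the other basis vectors. One checks that
$\phi\circ U_\alpha=-\phi$ for each simple root $\alpha$ of $R$. By
(\ref{DEO}), $\phi(r'_Z)$ is therefore an alternating function of $Z$ under
$W$. Applying $\phi$ to (\ref{KL}) and multiplying by $v^{j(X,Y)}$ yields (ii).

For (iii), let $I(y,x)=\{w\in W\mid wy\le x\}$. It is a lower set of $W$, and
$\pi_{XY}(0)$ is the sum of the signs of its elements. We show that this sum is
$0$ unless $I(y,x)=\{1\}$, for $y$ minimal in $Wy$ and $x$ arbitrary, by
induction on the length of $x$. The case $x=1$ is clear. Otherwise take a
simple reflection $s$ with $xs<x$. The conditions $z\le x$, $zs\le x$ and
$\min(z,zs)\le xs$ are equivalent. If $ys=s_iy$ for some $i$, then $I(y,x)$ is
stable under $w\mapsto ws_i$ and the sum is $0$. If not, $ys$ is minimal in its
coset, and $I(y,x)=I(\min(y,ys),xs)$. \cqfd

\section{The Macdonald weight}

Put $t=e^\delta$ and
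$$
\Omega=\prod_{\beta>0,\ \beta\notin R}\frac{1-e^\beta}{1-ve^\beta}\,,\qquad
\hO=\prod_{\beta>0}\frac{1-e^\beta}{1-ve^\beta}\,,
$$
expanded as series supported on $\hQ^+$. Define $M\in\cG$ by
$\Omega\chi_\lambda=\sum_\mu M_{\lambda\mu}\chi_\mu$.

\begin{theorem}\label{WALL}
On a step $(\lambda,\mu,d)$ of slope $\kappa>0$, the step function of $M$ takes
the value $\cR_{XY}(v)$, computed at level $\kappa$ with $X=\lambda+\rho$ and
$Y=\mu+\rho+d\delta$.
\end{theorem}

\Proof Fix $\kappa$. We first construct, for every $X\in\ga\oplus\RR\delta$, a
finite sum $f_X$ of exponentials supported on $X+\hQ^+$, such that
\begin{eqnarray}
f_X&=&e^X+\text{terms of energy}<E(X)\,,\label{FA}\\
\hO f_X&=&\sum_Yr_{XY}\,e^Y+\text{terms of energy}>E(X)\,.\label{FB}
\end{eqnarray}
If $\ell(X)=0$, take $f_X=e^X$. Indeed, for
$0\ne\gamma=\dot\gamma+k\gamma'\in\hQ^+$ with $\gamma'=\delta$,
$$
E(X+\gamma)-E(X)=\big((\xi,\dot\gamma)+k\kappa\big)+\tfrac12|\dot\gamma|^2\,.
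$$
Both terms are nonnegative, and the first is positive if $\dot\gamma=0$.

We go on by induction on $\ell$. Let $\alpha$ be a simple root with
$\pair X\alpha>0$, and put $s=s_\alpha$, $z=e^\alpha$. Set $f_{sX}=Tf_X$, where
$$
Te^Y=e^{sY}\,\frac{1-vz-(1-v)z^{h}}{1-z}\,,\qquad h=\lceil\pair Y\alpha\rceil\,.
$$
This is a Demazure-Lusztig operator, extended to nonintegral weights in the
manner of \cite{SSV,KW}. We shall not need the braid relations. The sum $Te^Y$
is supported on the segment $[Y,sY]$. When $\pair Y\alpha>0$, it consists of
$e^{sY}$ and of terms interior to the segment. This gives (\ref{FA}) for $sX$.

As to the support, the construction writes $sX=wX_+$ with $\ell(X_+)=0$, along
a reduced word for $w$ in the Weyl group of $\hR$. So $f_{sX}$ is supported in
the convex hull of the points $w'X_+$, $w'\le w$, each of which exceeds $wX_+$
by a nonnegative combination of simple roots. It is also supported on
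$sX+\hQ$, hence on $sX+\hQ^+$.

For a Laurent polynomial $g$, one has
\begin{equation}\label{T}
T\big(e^Yg(z)\big)=e^{sY}\,\frac{(1-vz)g(z^{-1})-(1-v)z^hg(z)}{1-z}\,.
\end{equation}
Write $\hO=\frac{1-z}{1-vz}\,\Omega'$. The series $\Omega'$ is $s$-invariant,
and has finitely many terms on each line parallel to $\alpha$. The operator $T$
commutes with multiplication by $s$-invariant elements of $\Z[v][\hQ]$.
Therefore $\hO f_{sX}=\frac{1-z}{1-vz}\,T(\Omega'f_X)$.

Fix $Y$. Let $e^Yg(z)$ be the part of $\Omega'f_X$ on $Y+\Z\alpha$, and expand
$g(z)/(1-vz)=\sum_ku_kz^k$. The coefficient of $e^{Y+k\alpha}$ in $\hO f_X$ is
$b_k=u_k-u_{k-1}$. By (\ref{T}), the coefficient of $e^{sY}$ in $\hO f_{sX}$ is
$$
u_0-vu_{-1}-(1-v)u_{-h}=\begin{cases}
b_0+(1-v)(b_{-1}+\cdots+b_{1-h})&(h\ge1),\\
vb_0+(v-1)(b_1+\cdots+b_{-h})&(h\le0).
\end{cases}
$$
Each $b_k$ with $k\ne0$ appearing here belongs to an interior point of
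$[Y,sY]$, with one exception: $b_{-h}$ belongs to $sY$ when $\pair Y\alpha$ is a
negative integer. So this coefficient vanishes if $E(Y)<E(X)$, and it is the
coefficient of $[sY]$ in $U_\alpha r_X$ if $E(Y)=E(X)$. By Lemma~\ref{R}, this
proves (\ref{FB}) for $sX$.

Now take $X=\lambda+\rho$, and write
$J(f_X)/J(e^\rho)=\sum_\mu S_{\lambda\mu}\chi_\mu$. No point of $X+Q^+$ has
energy less than $E(X)$, so $f_X-e^X$ is divisible by $t$. Hence (\ref{FA})
gives $S\in\cG_{>\kappa}$. Let the bar denote $e^\nu\mapsto e^{-\nu}$ for
$\nu\in P$, and CT the constant term in these variables. Then
$$
(SM)_{\lambda\mu}={\rm CT}\big(\Omega f_X\,\overline{J(e^{\mu+\rho})}\big)
={\rm CT}\big(\hO f_X\,\overline{G_\mu}\big)\,,\qquad
G_\mu=\chi_\mu\,e^\rho\prod_{\alpha\in R^+}(1-ve^{-\alpha})\,.
$$
Here $G_\mu$ is the product familiar from the Casselman-Shalika formula. Each
of its exponents is the sum of a weight of $V_\mu$ and a weight of $V_\rho$.
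Its norm is therefore at most $|\mu+\rho|$, with equality only for
$w\mu+w\rho$, whose coefficient is $(-v)^{\ell(w)}$. By (\ref{FB}), the
coefficient of $t^d$ in $(SM)_{\lambda\mu}$ is $0$ if
$c(\mu)+\kappa d<c(\lambda)$, and is $\cR_{XY}$ in case of equality. It remains
to apply Lemma~\ref{HN}~(ii) to $M=S^{-1}\cdot SM$. \cqfd

Write $Y\preceq X$ if $Y$ is reached from $X$ by a sequence of reflections
$Z\mapsto s_\beta Z$ with $\pair Z\beta\in\Z$, each of which lowers $\ell$ by
exactly one. These chains are of the kind used for Lakshmibai-Seshadri paths
\cite{Li}. Put
\begin{equation}\label{IOTA}
\iota(X,Y)=\begin{cases}
1&\text{if $Y\preceq X$, and $s_iY\not\preceq X$ for all $i$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{corollary}\label{ZERO}
With the notation of Theorem~\ref{WALL}, the entry of $M_\kappa^{-1}$ attached
to $(\lambda,\mu,d)$ takes the value $\iota(X,Y)$ at $v=0$.
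\end{corollary}

\Proof By Lemma~\ref{PI}~(i), $B$ is the identity matrix at $v=0$. So by
Lemma~\ref{PI}~(ii) the entry is $A_{XY}(0)$. Lemma~\ref{R} shows that
$Y\preceq X$ is equivalent to $Y\le X$ and $j(X,Y)=0$. Since
$j(X,s_iY)=j(X,Y)$, Lemma~\ref{PI}~(iii) gives $A_{XY}(0)=\iota(X,Y)$. \cqfd

\section{Concave paths and $q$-multiplicities}

Let $R$ be again an arbitrary irreducible reduced root system, and
$\hR=R+\Z\delta$. For a step $(\lambda,\mu,d)$ of slope $\kappa>0$, we work at
level $\kappa$ with $X=\lambda+\rho$ and $Y=\mu+\rho+d\delta$. Define
$$
N(\lambda,\mu,d)=\text{the coefficient of $v^d$ in $\cR_{XY}(v)$}\,.
$$
This integer is computed by Lemma~\ref{R} and (\ref{DEFR}). We set $N=0$ on all
other triples.

\begin{theorem}\label{MAIN}
{\rm (i)} $N(\lambda,\mu,d)$ is nonnegative. It is the coefficient of
$v^{j(X,Y)+\ell'(X,Y)-d}$ in $\pi_{XY}(v)$.

{\rm (ii)} Let $\Gamma$ be the graph on $P^+$ having $N(\lambda,\mu,d)$ arrows
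of degree $d$ from $\lambda$ to $\mu$. For all dominant weights $\lambda,\mu$,
$$
K_{\lambda\mu}(q)=\sum_\gamma q^{d(\gamma)}\,,
$$
where $\gamma$ runs over the concave paths of $\Gamma$ from $\lambda$ to $\mu$.

{\rm (iii)} Every arrow satisfies $d<6\,|\rho|\,|\rho^\vee|$ and
$|\lambda-\mu|\le d\,|\theta|$. There is a finite arrangement of affine
hyperplanes such that $N(\lambda,\lambda-\sigma,d)$ depends only on $\sigma$,
on $d$, and on the face of the arrangement which contains $\lambda$.
\end{theorem}

\begin{example}{\rm
(i) Take $R=A_2$ with $|\theta|^2=2$, and write $ab$ for
$a\omega_1+b\omega_2$. The arrows below $22$ are
$$
\begin{array}{c|cccccc}
&22\to11&22\to11&22\to30&30\to11&11\to00&11\to00\\ \hline
d&1&2&1&1&1&2\\
\kappa&5&5/2&2&3&3&3/2
\end{array}
$$
together with the two obtained by exchanging $30$ and $03$. The concave paths
from $22$ to $00$ have slopes $(5,3)$, $(5,\frac32)$ and $(\frac52,\frac32)$.
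Thus $K_{22,00}(q)=q^2+q^3+q^4$.

(ii) Take $R=E_8$ with $|\theta|^2=2$, $\lambda=\theta$, $\mu=0$ and $d=7$, so
that $\kappa=30/7$. The only positive root of $\hR_X$ which is negative on $X$
is $7\delta-\theta$, and its reflection sends $X$ to $Y$. The heights of the
$56$ roots with $(\alpha,\theta)=1$ fill the intervals $[1,28]$, $[6,23]$ and
$[10,19]$. An interval $[a,b]$ contributes
$\lceil7(b+1)/30\rceil-\lceil7a/30\rceil$ to $\ell(X,Y)$, and $\theta$
contributes $1$. So $\ell(X,Y)=6+4+2+1=13$, $\cR_{XY}=v^6(v-1)$, and there is
one arrow. The same computation gives one arrow for
$d=1,11,13,17,19,23,29$. One recognizes the exponents of $E_8$.}
\end{example}

\Proof Here
$$
\Omega=\prod_{\alpha\in R}\prod_{k\ge1}\frac{1-t^ke^\alpha}{1-vt^ke^\alpha}\,.
$$
The coefficient of $t^d$ in $\Omega$ has degree at most $d$ in $v$, and the
coefficient of $v^dt^d$ is that of $q^d$ in $\Omega^0$. These two properties
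pass through the recursion (\ref{REC}). By Theorem~\ref{WALL}, it follows that
\begin{equation}\label{DEG}
\deg\cR_{XY}\le d\,,
\end{equation}
and that $N$ is the step function of $M^0$ on the steps of positive slope. In
view of (\ref{KM}), this gives (ii) as soon as (i) is known.

We prove by induction on $d$ that $\deg B_{XY}\le d$ and $\deg A_{XY}<d$. By
Lemma~\ref{PI}~(ii),
$$
B_{XY}-A_{XY}=\cR_{XY}+\sum_{Y<Z<X}A_{XZ}\cR_{ZY}\,.
$$
The last sum has degree less than $d$, by induction and (\ref{DEG}). So the
left side has degree at most $d$. By Lemma~\ref{PI}~(i), no cancellation occurs
on the left, and both bounds follow. Comparing the coefficients of $v^d$ shows
that $N(\lambda,\mu,d)$ is the coefficient of $v^d$ in $B_{XY}$. This is (i).

Consider now an arrow, and put $\sigma=\lambda-\mu$. By (i) and (ii), $q^d$
occurs in $K_{\lambda\mu}(q)$, so $\sigma\in Q^+$ and
$d\le(\sigma,\rho^\vee)$. We have
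$\ell(X)=\sum_{\alpha\in R^+}(\lceil(\lambda+\rho,\alpha)/\kappa\rceil-1)$, and
similarly for $Y$. Lemma~\ref{R} then gives
$$
d\le\deg\cR_{XY}\le\ell(X,Y)<2(\sigma,\rho)/\kappa+|R^+|\,.
$$
If $d<2|R^+|$, then $d<4(\rho,\rho^\vee)$. Otherwise the last inequality
implies
$$
4(\sigma,\rho)>\kappa d=\tfrac12|\sigma|^2+(\sigma,\mu+\rho)
\ge\tfrac12|\sigma|^2+(\sigma,\rho)\,,
$$
whence $|\sigma|<6|\rho|$. In both cases $d<6\,|\rho|\,|\rho^\vee|$.

The bound $|\sigma|\le d\,|\theta|$ holds for the nonzero entries of $M^0$, and
by (\ref{REC}) for its step function. The computation of $N(\lambda,\mu,d)$ by
(\ref{REC}) thus involves only weights $\nu,\nu'$ at bounded distance from
$\lambda$. Fix the differences $\nu-\lambda$ and $\nu'-\lambda$. The dominance
of these weights is then decided by affine inequalities in $\lambda$, and so is
the comparison of two slopes. The coefficient of $q^k$ in $M^0_{\nu\nu'}$ is
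$\sum_w(-1)^{\ell(w)}m_k(w(\nu'+\rho)-\nu-\rho)$, where $m_k$ is a fixed
function with finite support. It is decided by finitely many affine equations
in $\lambda$. This proves (iii). \cqfd

In two situations the arrows can be counted directly, whatever the root system.
Write $\Sigma A$ for the sum of a multiset $A$ of positive roots. Call $A$
{\it semistable at $\lambda$} if the ratio
$(c(\lambda)-c(\lambda-\Sigma B))/|B|$, for $\emptyset\ne B\subset A$, is
maximal at $B=A$.

\begin{proposition}\label{DIRECT}
{\rm (i)} Suppose that $(\lambda+\rho,\alpha)\notin\kappa\Z$ for all
$\alpha\in R$. Then $N(\lambda,\mu,d)=1$ if $Y\le X$, $s_iY\not\le X$ for all
$i$, and $\ell(X,Y)+\ell'(X,Y)=2d$. Otherwise it is $0$.

{\rm (ii)} There is a constant $C$, depending only on $R$, with the following
property. If $\lambda$ is at distance at least $C$ from the walls and
$d<6\,|\rho|\,|\rho^\vee|$, then $N(\lambda,\mu,d)$ is the number of multisets
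of $d$ positive roots with sum $\lambda-\mu$ which are semistable at $\lambda$.
\end{proposition}

\Proof (i) The stabilizer of $X$ is trivial. So the strictly dominant points of
its orbit form a parabolic quotient of $\cW_X$, which is graded by $\ell'$. For
a cover in this quotient $\pi=1$, and the bound $\deg B\le d$ reads
$j+\ell'\le d$. By additivity this inequality holds whenever $Y\le X$. One
concludes by Theorem~\ref{MAIN}~(i) and Lemma~\ref{PI}~(iii).

(ii) For $\nu,\nu'$ at bounded distance from $\lambda$ and $C$ large,
$K_{\nu\nu'}(q)$ counts by size the multisets of positive roots with sum
$\nu-\nu'$. By Lemma~\ref{HN}~(i), it suffices to show that a multiset of
bounded size splits in exactly one way into pieces of strictly decreasing
slopes, each semistable at the weight where the previous one ends.

The slope of a piece differs by a bounded amount from the mean of
$(\lambda,\alpha)$ over its roots. Two distinct roots at an acute angle differ
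by a root, so their values $(\lambda,\alpha)$ are far apart. For $C$ large,
these values therefore divide $R^+$ into clusters of pairwise nonacute roots,
separated by gaps as wide as we please. A semistable piece then lies in one
cluster, and the clusters must be used in decreasing order. Within a cluster,
the function $B\mapsto c(\nu)-c(\nu-\Sigma B)$ is supermodular on the lattice
of submultisets. The required splitting is its Harder-Narasimhan filtration,
which exists and is unique. \cqfd

\section{The classical root systems}\label{BCD}

Let $R$ be $B_n$, $C_n$ or $D_n$, in the standard orthonormal coordinates. To
each kind of weight we attach a number $\epsilon$ and an affine root system
$\hR^*$ in $\RR^m$, with finite part $R^*$. It consists of the roots
$\pm e_i\pm e_j+k\delta$ ($i\ne j$, $k\in\Z$) and of those in the table. The
last row and the last column serve only in the proof.
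$$
\begin{array}{l|c|l|c|c}
R,\ \text{weights}&\epsilon&\text{other roots of }\hR^*&R^*&(a,b)\\ \hline
B_n,\ \text{integer}&1/2&\pm2e_i+(2k+1)\delta&D_m&(q,-1)\\
B_n,\ \text{spin}&1&\pm2e_i+(2k+1)\delta,\ \pm e_i+k\delta&B_m&(q,0)\\
C_n&1&\pm2e_i+2k\delta&C_m&(\sqrt q,-\sqrt q)\\
D_n,\ \text{spin}&1/2&\pm2e_i+(2k+1)\delta,\ \pm e_i+k\delta&B_m&(1,0)\\
D_n,\ \text{integer}&0&\pm2e_i+(2k+1)\delta&D_m&(1,-1)\\ \hline
D_n,\ \text{integer}&1&\pm2e_i+k\delta&C_m&(0,0)
\end{array}
$$
Here $D_1$ is empty, with weight lattice $\frac12\Z$. In type $D$, we denote by
$\bar\nu$ the weight $\nu$ with the sign of its last coordinate changed. In the
other types $\bar\nu=\nu$.

Let $(\lambda,\mu,d)$ be a step of slope $\kappa>0$ with $\lambda-\mu\in Q^+$,
and take an integer $m\ge\lambda_1$. Remove from
$\{\epsilon,\epsilon+1,\ldots,\epsilon+m+n-1\}$ the absolute values of the
coordinates of $\lambda+\rho$, and let $\lambda^*$ be the decreasing list of
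the $m$ remaining numbers. Define $\mu^*$ likewise. Put $Y^*=\lambda^*+d\delta$,
and let $\iota$ be the function (\ref{IOTA}) for $\hR^*$ at level $\kappa$.

\begin{theorem}\label{CLASS}
{\rm (i)} If $R^*=D_m$ and $\lambda^*_m\mu^*_m\ne0$, in particular for all
integer weights of $B_n$,
$$
N(\lambda,\mu,d)=\iota(\mu^*,Y^*)+\iota(\overline{\mu^*},Y^*)\,.
$$

{\rm (ii)} For integer weights of $D_n$ with $\lambda_n\mu_n<0$, one has
$N(\lambda,\mu,d)=0$.

{\rm (iii)} In all other cases, $N(\lambda,\mu,d)=\iota(\mu^*,Y^*)$.
\end{theorem}

\begin{example}{\rm
Take $R=B_3$ and $m=1$. The weights $111$, $110$, $100$, $000$ give
$\lambda^*=\frac12,\frac32,\frac52,\frac72$. The walls of $\hR^*$ are the odd
multiples of $\kappa/2$, and one may reflect in those which lie in
$\frac12+\Z$. The length $\ell$ of a point is the number of walls strictly
between it and $0$.

The reflection $\frac72\mapsto\frac32$ gives two arrows $110\to000$, of slopes
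$5$, $\frac53$ and degrees $1$, $3$. At $\kappa=3$, the reflections
$\frac52\mapsto\frac12$ and $-\frac72\mapsto\frac12$ give the arrows
$111\to100$ and $111\to000$, of degrees $1$ and $2$. At $\kappa=1$ any two of
the four weights are joined by one arrow, of degree $c(\lambda)-c(\mu)$. There
are no others, so
$$
K_{110,000}(q)=q+q^3+q^5\,,\qquad K_{111,000}(q)=q^2+q^{1+3}+q^6\,.
$$}
\end{example}

\Proof Write $(z;q)=\prod_{k\ge0}(1-zq^k)$. Consider the weights
$$
\Delta=\prod_{z=x_i^{\pm1}}\frac{1-z^2}{(1-az)(1-bz)}
\prod_{z=x_i^{\pm1}x_j^{\pm1}}\frac{1-z}{1-qz}\,,
$$
$$
\Delta^*=\prod_{z=y_i^{\pm1}}\frac{(z^2;q)}{(-az;q)(-bz;q)}
\prod_{z=y_i^{\pm1}y_j^{\pm1}}(z;q)\,,
$$
in $n$ and $m$ variables, with $i<j$ in the second products. Let $F_\sigma(x)$
and $F^*_\tau(y)$ be the corresponding Koornwinder polynomials. They are
indexed by partitions, invariant under signed permutations, orthogonal, and
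unitriangular on orbit sums for the dominance order. For $\sigma\subset(m^n)$,
put $\hat\sigma=(n-\sigma'_m,\ldots,n-\sigma'_1)$. Then
\begin{equation}\label{MIM}
\prod_{i,j}(x_i+x_i^{-1}+y_j+y_j^{-1})
=\sum_{\sigma\subset(m^n)}F_\sigma(x)\,F^*_{\hat\sigma}(y)\,.
\end{equation}
This is Mimachi's identity \cite[Theorem~2.1]{Mi}, with the base on the $x$
side and two Askey-Wilson parameters set to $0$, and with $y$ changed to $-y$.
It extends to $a=1$ or $b=-1$ by continuity of the Gram-Schmidt process, since
the weights stay bounded for $0\le a\le1$ and $-1\le b\le0$.

Attach to $\sigma$ the weight $\lambda$ such that
$\lambda+\rho=(\sigma_i+n-i+\epsilon)_i$. The coordinates of $\lambda-\sigma$
are all equal to $0$, $\frac12$ or $1$. Accordingly, let $\varpi$ be $1$,
$\prod(x_i^{1/2}+x_i^{-1/2})$ or $\prod(x_i-x_i^{-1})$. Do the same for $R^*$.
Using $(z^2;q)=(z;q)(-z;q)(qz^2;q^2)$, one checks in each row of the table that
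$$
\Delta=|\varpi|^2\,\Omega^0\prod_{\alpha\in R}(1-e^\alpha)\,,\qquad
\Delta^*=|\varpi^*|^2\,\Omega^*\prod_{\alpha\in R^*}(1-e^\alpha)\,,
$$
where $\Omega^*$ is the series $\Omega$ of $\hR^*$ at $v=0$, $t=q$.

Let $\psi_\sigma$ be $F_\sigma$ at $q=0$. By the orthogonality of characters,
$\varpi\psi_\sigma$ is $\chi_\lambda$ if $\bar\lambda=\lambda$, and
$\chi_\lambda+\chi_{\bar\lambda}$ otherwise. In the last row it is
$\chi_\lambda-\chi_{\bar\lambda}$ instead. Write
$\psi_\sigma=\sum_\tau L_{\sigma\tau}F_\tau$. By orthogonality,
$\Omega^0F_\tau$ involves only the $\psi_\sigma$ with $\sigma\ge\tau$, and $c$
is strictly increasing for this order. As for (\ref{KM}), we find that $L$ is
the part of positive slope of the matrix of multiplication by $\Omega^0$ on the
$\psi_\sigma$.

The involution $\lambda\mapsto\bar\lambda$ preserves $c$ and commutes with
$M^0$, hence with each $M^0_\kappa$. So $L_\kappa$ is the restriction of
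$M^0_\kappa$ to the span of the $\varpi\psi_\sigma$. The same holds for the
matrix $L^*$ defined by the $F^*_\tau$, with $\Omega^*$ in place of $\Omega^0$.

The matrices $L$ and $L^*$ are triangular, and by (\ref{REC}) so are their
factors. We may thus restrict them to the partitions contained in $(m^n)$ and
$(n^m)$. Since the left side of (\ref{MIM}) does not depend on $q$,
$$
L_{\sigma\tau}=\big((L^*)^{-1}\big)_{\hat\tau\hat\sigma}\,.
$$
The numbers $\sigma_i+n-i$ and $\hat\sigma_j+m-j$ are together
$0,1,\ldots,m+n-1$ \cite[I, (1.7)]{Mcd}. So the weight attached to $\hat\sigma$
is $\lambda^*-\rho^*$, and $|\lambda+\rho|^2+|\lambda^*|^2$ is constant. It
follows that $(\sigma,\tau)\mapsto(\hat\tau,\hat\sigma)$ preserves slopes.
Transposition and inversion both reverse the order of a product. By uniqueness
of the factorization, $(L_\kappa)_{\sigma\tau}$ is therefore the entry
$(\hat\tau,\hat\sigma)$ of $(L^*_\kappa)^{-1}$. For the first five rows,
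Corollary~\ref{ZERO} turns this equality into
\begin{equation}\label{SUM}
\sum_{\nu\in\{\lambda,\bar\lambda\}}N(\nu,\mu,d)
=\sum_{Z\in\{\mu^*,\overline{\mu^*}\}}\iota(Z,Y^*)\,.
\end{equation}

This proves the theorem when $\bar\lambda=\lambda$. For spin weights of $D_n$,
$\bar\lambda-\mu$ is not in $Q$, so $N(\bar\lambda,\mu,d)=0$ and we are done as
well. There remain the integer weights of $D_n$ with $\lambda_n\ne0$. If
$\mu_n=0$, each side of (\ref{SUM}) consists of two equal terms, which gives
(iii). Otherwise it suffices by symmetry to find $N(\lambda,\mu,d)$ and
$N(\bar\lambda,\mu,d)$ for $\lambda_n,\mu_n>0$. Then $\mu^*_m=0$, so their sum
is $\iota(\mu^*,Y^*)\le1$. The last row of the table shows that their
difference is also a value of $\iota$, hence nonnegative. Both numbers being
nonnegative by Theorem~\ref{MAIN}, we get $N(\bar\lambda,\mu,d)=0$ and
$N(\lambda,\mu,d)=\iota(\mu^*,Y^*)$. \cqfd

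\noindent{\bf Remarks}

\medskip\noindent
{\bf 1.} For $\hR=R+\Z\delta$, the product
$\Omega\prod_{\alpha\in R}(1-e^\alpha)$ is Macdonald's weight function with
parameters $(t,vt)$. The argument used above for $L$ shows that $M_{>0}$
expresses the Weyl characters in terms of Macdonald polynomials.
Theorem~\ref{WALL} factors this matrix into $R$-polynomial matrices, one for
each level. It is the counterpart, for all root systems, of the relation
between wall-crossing and the Leclerc-Thibon involution \cite{GN,KS}.

\smallskip\noindent
{\bf 2.} The elements $\sum_\mu(K_{\le\kappa})_{\lambda\mu}P_\mu$ form a basis
of the invariant Laurent polynomials. It passes from $\chi_\lambda$ to
$P_\lambda$ as $\kappa$ decreases from $\infty$ to $0$, and by
Theorem~\ref{MAIN} all the transition matrices have their entries in $\N[q]$.
For the pre-canonical bases of \cite{LPP}, a similar positivity has been proved
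in type $A$ \cite{PS}.

\smallskip\noindent
{\bf 3.} Two problems are left open. The first is to count directly, in the
exceptional types, the arrows not covered by Proposition~\ref{DIRECT}. By
Theorem~\ref{MAIN}~(iii) their numbers form a finite table, which we have not
computed. The second is to find a natural bijection between the concave paths
from $\lambda$ to $\mu$ and the vertices of weight $\mu$ of $B(\lambda)$.

\end{document}
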